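# Language Generation in the Limit Is Complete for Infinite Games: Sieves, Refutation Trees, and an Exact Hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

Li, Han, Jiang and Gao characterized language generation in the limit by the existence of a compatible assignment of finite witnesses. They left open whether an intrinsic criterion, such as a tree rank, can replace the assignment. We determine how simple a criterion can be. A Borel family is generatable exactly when it has no refutation tree. An arbitrary upward-closed family is generatable exactly when it has a sieve, a tree of nested infinite sets. We then compute the exact complexity of generatability at every level of the Borel hierarchy. For compact families it is that of deciding the winner of a $\Sigma^0_3$ game. For $\Pi^0_\alpha$ families with $\alpha\ge2$, it is that of a $\Sigma^0_{1+\alpha}$ game. For analytic families it is $\Sigma^1_2$-complete, so the witness criterion has optimal logical form there. Every lower bound holds even when all generatable instances have singleton witnesses. In particular, no countable tree obtained from a family in a Borel way characterizes generation, even for compact families.

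## 1 Introduction

In generation in the limit, an adversary lists an unknown infinite language, and a generator must eventually output only members that have not yet been listed. Kleinberg and Mullainathan (2024) proved that this is possible for every countable family of languages. Li, Raman and Tewari (2025) asked which uncountable families allow it.

Li, Han, Jiang and Gao (2026), cited below as LHJG, answered that a family is generatable exactly when its members can be assigned finite witnesses satisfying a global compatibility condition. This criterion quantifies over all assignments, and it exhibits no obstruction when it fails. Their Section 9 leaves open an intrinsic tree-rank formula and a method for computing the least witness size, the *separation width*, from a presentation of the family.

We give two characterizations without assignments. Our main result then determines the complexity that any characterization must have.

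**Sieves and refutation trees: removing the assignment.** For Borel families, generation fails exactly when there is a tree of samples that defeats every sequence of outputs. For upward-closed families, with no definability assumption, generation succeeds exactly when there is a tree of nested infinite sets whose branches meet every target. For compact upward-closed families this gives an ordinal rank, defined by a recursion over infinite sets.

**Complexity: an exact hierarchy.** Generation is an infinite game of a special form. Any finite number of mistakes is forgiven, and the generator is not bound by its earlier outputs. One might expect such games to be much simpler than general ones. Theorem 2.4 shows that they are not. At every Borel level, each game allowed by the direct upper bound can be encoded as a generation problem.

The tool is a nested selection lemma, which turns any generator into a decreasing sequence of infinite sets of potential mistakes. A selector chooses one mistake from each set and so builds a target on which the generator fails.

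**Why tree ranks miss the distinction.** Many learning problems are characterized by the well-foundedness of a tree of finite configurations. Such criteria are coanalytic. Generatability is neither analytic nor coanalytic, already for compact upward-closed families, although these are determined by their finite traces.

### 1.1 Relation to earlier work

The closest work is LHJG, whose normalization theorem we use as a black box. Their Section 8 excludes dimensions with countable support and invariants of finite profiles, but explicitly leaves infinitary ranks open. Hanneke et al. (2025) and Bai et al. (2026) showed that generatability is not preserved by finite unions. Kleinberg and Wei (2026) use obstruction trees for local breadth, a coverage requirement not imposed here.

Infinite games and ordinal dimensions are central to the universal learning theory of Bousquet et al. (2021). Our refutation-tree criterion is a direct application of Martin's (1975) determinacy theorem. Its new content is the matching lower bound. Beros (2014) computed the arithmetical complexity of identification for effectively given families. Ben-David et al. (2019) and Ben-David, Mansouri and Mehrotra (2026) rule out dimensions for other learning problems through independence from ZFC. Our results are theorems of ZFC.

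Games in which one player offers infinite sets appear in Kastanas (1983) and Laflamme (1996). Our nesting was suggested by Walukiewicz's (2001) reduction for pushdown games. The selectors adapt Friedberg's (1958) maximal-set method and the jump-control arguments of Jockusch and Soare (1972) and of Cholak, Jockusch and Slaman (2001). Grebík and Hrušák (2017) proved that tallness of $F_\sigma$ ideals is $\Pi^1_2$-complete, which suggested encoding a real by a chain of strings. Tallness concerns one fixed infinite set, so their theorem gives no lower bound against adaptive generators.

Section 2 states the results. Sections 3 and 4 prove nested selection and the characterizations. Section 5 proves the hierarchy, and Sections 6 and 7 give its consequences and limits.

## 2 The model and the main theorems

The universe is $\mathbb N=\{0,1,\dots\}$. A *family* is a set $\mathcal H$ of infinite subsets of $\mathbb N$. It is *upward closed* if it contains all supersets of its members. We identify subsets of $\mathbb N$ with points of Cantor space $2^\omega$. Pointclasses are boldface, and standard facts about them are in Kechris (1995).

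A *text* for $L$ is a sequence with range $L$. A function $G:\mathbb N^{<\omega}\to\mathbb N$ *generates* $L$ if, on every text $(x_t)$ for $L$, we have $G(x_1,\dots,x_t)\in L\setminus\{x_1,\dots,x_t\}$ for all large $t$. A family is *generatable* if one $G$ generates all its members.

A function $g$ on finite sets *locks on* $L$ if there is a finite $T\subseteq L$ such that
$$T\subseteq S\subseteq L,\quad S\text{ finite}\quad\Longrightarrow\quad g(S)\in L\setminus S .$$
An assignment of finite sets $T(L)\subseteq L$ is *valid* if, for every finite $S$, the family $\{L\in\mathcal H:T(L)\subseteq S\subseteq L\}$ is empty or has infinite intersection. The width $\mathfrak s(\mathcal H)$ is the least uniform bound on $|T(L)|$ over valid assignments. It is $\omega$ if valid assignments exist but none is bounded, and $\omega+1$ if none exists.

**Theorem 2.1 (LHJG, Theorems 2.3 and 3.1, Appendix E.4).** *A family is generatable if and only if it has a valid assignment. Every $G$ computes a function $g$, with $g(S)\notin S$ for all finite $S$, that locks on every infinite language generated by $G$.*

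**Definition 2.2 (Refutation trees and sieves).** A *refutation tree* for $\mathcal H$ consists of finite sets $S_v$, for $v\in\mathbb N^{<\omega}$, with $S_v\subseteq S_{v^\frown n}$. For every $b\in\mathbb N^\omega$ we require
$$L_b:=\bigcup_k S_{b|k}\in\mathcal H,\qquad b(k)\notin L_b\setminus S_{b|k}\ \text{ for infinitely many }k .$$

A *sieve* for $\mathcal H$ is a tree of finite sequences, rooted at the empty sequence, in which each node $v$ carries an infinite set $R_v$. The children of $v$ are the sequences $v^\frown e$ with $e\in R_v$. We require that
$$R_{v^\frown e}\subseteq R_v\cap(e,\infty),$$
and that every infinite branch, viewed as the set of its entries, meet every $L\in\mathcal H$.

**Theorem 2.3 (Characterization without assignments).**

1. *A Borel family is generatable if and only if it has no refutation tree.*
2. *An upward-closed family is generatable if and only if it has a sieve.*

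To measure complexity, let the family depend on a parameter. A *$\Gamma$-system* is a set $\mathbf H\subseteq2^\omega\times2^\omega$ in the pointclass $\Gamma$ whose sections $\mathcal H_z$ are families. Put
$$\operatorname{Gen}(\mathbf H)=\{z:\mathcal H_z\text{ is generatable}\}.$$

For a pointclass $\Lambda$, the game class $\Game\Lambda$ consists of the sets
$$\{z:\text{player II can force the play into }P_z\},\qquad P\subseteq2^\omega\times\mathbb N^\omega\text{ in }\Lambda,$$
where two players alternately choose natural numbers. A dummy first move exchanges their roles. Write $\Sigma^0_3\vee\Pi^0_3$ for the class of unions of a $\Sigma^0_3$ set and a $\Pi^0_3$ set.

**Theorem 2.4 (Exact hierarchy).** *As $\mathbf H$ ranges over the $\Gamma$-systems, $\operatorname{Gen}(\mathbf H)$ ranges over exactly the following class.*

| $\Gamma$ | Sets of the form $\operatorname{Gen}(\mathbf H)$ |
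|---|---|
| $\Pi^0_1$ (compact) or $\Pi^0_2$ | $\Game\Sigma^0_3$ |
| $\Sigma^0_2$ | $\Game(\Sigma^0_3\vee\Pi^0_3)$ |
| $\Pi^0_\alpha$, $3\le\alpha<\omega_1$ | $\Game\Sigma^0_{1+\alpha}$ |
| $\Sigma^0_\alpha$, $3\le\alpha<\omega_1$ | $\Game\Pi^0_{1+\alpha}$ |
| $\Sigma^1_n$, $n\ge1$ | $\Sigma^1_{n+1}$ |

*Each set on the right is obtained from a system whose generatable sections all have width at most one. In the first two rows the sections can also be taken upward closed.*

No nonempty open set consists only of infinite sets, so the table covers every nontrivial Borel level.

## 3 Nested selection

We may assume that the function in Theorem 2.1 satisfies $g(S)>\max S$, with $\max\varnothing=-1$. Starting from $S$, repeatedly add the current output to the sample, and return the first output above the original maximum. The outputs are distinct, so this process stops. If $T\subseteq S\subseteq L$ for a locking witness $T$, every intermediate sample also lies between $T$ and $L$. Thus locking is preserved.

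### 3.1 The construction

In a *selection run*, round $k\ge0$ presents an infinite set $R_k$. A selector answers with a finite set $F_k$ whose least element $e_k$ belongs to $R_k$. The next set must satisfy
$$R_{k+1}\subseteq R_k,\qquad \min R_{k+1}>\max F_k+1. \tag{3.1}$$
The *outcome* is $L=\mathbb N\setminus\bigcup_kF_k$. It is infinite, because it contains every $\max F_k+1$. Unless stated otherwise, our selectors take $F_k=\{e_k\}$.

**Lemma 3.1 (Nested selection).** *Suppose $g(S)>\max S$ for all finite $S$. There is a rule choosing $R_k$ from $F_0,\dots,F_{k-1}$, subject to (3.1), such that $g$ locks on no outcome. Each $R_k$ is computably enumerable in $g$.*

*Proof.* Put $D_k=\bigcup_{l<k}F_l$, $n_0=0$ and $n_{k+1}=\max F_k+1$. Call a finite set $S$ *$k$-compatible* if
$$[0,n_k]\setminus D_k\subseteq S\subseteq\mathbb N\setminus D_k .$$
Let $R_k=\{g(S):S\text{ is }k\text{-compatible}\}$.

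Inductively $D_k\subseteq[0,n_k)$. Every $k$-compatible set therefore contains $n_k$, and such sets have arbitrarily large maxima. Hence $R_k$ is an infinite subset of $(n_k,\infty)$. Since $F_k$ lies above $n_k$, every $(k+1)$-compatible set is $k$-compatible. This proves (3.1).

Choose a $k$-compatible $S_k$ with $g(S_k)=e_k$. It avoids $D_k$ and lies below $e_k$, so it avoids every $F_l$. The outcome $L$ thus satisfies
$$L\cap[0,n_k]\subseteq S_k\subseteq L,\qquad g(S_k)\notin L .$$
Every finite subset of $L$ lies in some $S_k$, so $g$ does not lock on $L$. ∎

### 3.2 Two certificates

A *selector for $\mathcal H$* is a strategy whose outcome belongs to $\mathcal H$ in every selection run. An *eventual core* of $\mathcal H$ is an infinite set $I$ such that $I\setminus L$ is finite for all $L\in\mathcal H$.

**Corollary 3.2.** *A family with a selector is not generatable. A family with an eventual core has width at most one.*

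*Proof.* The first statement follows from Theorem 2.1 and Lemma 3.1. For the second, let $T(L)=\{m\}$, where $m\in I$ and $I\cap[m,\infty)\subseteq L$. Every $L$ with $T(L)\subseteq S$ then contains $I\cap[\max S,\infty)$. ∎

**Example 3.3 (Linear orders).** Let $\prec$ be a linear order on $\mathbb N$. Let $\mathcal H_\prec$ consist of the complements of the sets $E$ such that, for all $m<n$ in $E$, we have $m+2\le n$ and $m\prec n$. This family is compact and upward closed.

If $\prec$ has an infinite descending sequence, pass to a subsequence that increases in the usual order. Its range meets each $E$ at most once, so it is an eventual core. If $\prec$ is a well-order, choosing the $\prec$-least element of each $R_k$ is a selector. Therefore
$$\mathcal H_\prec\text{ is generatable}\iff\ \prec\text{ is not a well-order}.$$

## 4 From nested selection to the characterization

Consider the following *generation game*. In round $k$, player I adds finitely many points to the sample, producing $S_k$, and player II answers with $b(k)\in\mathbb N$. Put $L=\bigcup_kS_k$. Player II wins if
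$$L\notin\mathcal H\quad\text{or}\quad b(k)\in L\setminus S_k\text{ for all large }k. \tag{4.1}$$
A function that locks on every member of $\mathcal H$ is a winning strategy for II. Conversely, feeding a text to a winning strategy one point at a time gives a generator. Thus II has a winning strategy exactly when $\mathcal H$ is generatable.

*Proof of Theorem 2.3.* (1) A refutation tree is precisely a winning strategy for I. If $\mathcal H$ is Borel, so is (4.1). By Martin's theorem that every Borel game on $\mathbb N$ is determined, exactly one player has a winning strategy.

(2) Suppose $g$ locks on every member of $\mathcal H$ and $g(S)>\max S$. Apply Lemma 3.1 with singleton answers, and let $R_v$ be the set presented after the answers $v$. Suppose a branch $E$ were disjoint from some $L\in\mathcal H$. Upward closure would put its outcome $\mathbb N\setminus E$ in $\mathcal H$, contradicting the lemma. So this tree is a sieve.

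Conversely, fix a sieve. For $A\subseteq\mathbb N$, the *$A$-walk* starts at the root, moves from $v$ to $v^\frown\min(R_v\setminus A)$, and stops if $R_v\subseteq A$. For finite $S$ the walk never stops. Let $g(S)$ be its entry with index $|S|$, counting from zero.

For $L\in\mathcal H$, the $L$-walk stops at a node $v_L$, since otherwise it would be a branch disjoint from $L$. Choose $n$ above all entries of $v_L$, and large enough that $T=L\cap[0,n]$ has at least $|v_L|$ points. If $T\subseteq S\subseteq L$, then $S$ and $L$ agree on $[0,n]$, so the $S$-walk passes through $v_L$. By nesting, all its later entries lie in $R_{v_L}\setminus S\subseteq L\setminus S$. One of them is $g(S)$, so $g$ locks on $L$. ∎

For compact families, sieves give a rank. Let $F$ be finite and $R$ infinite. Put $\rho(F,R)=0$ if $F$ meets every member of $\mathcal H$. Otherwise declare recursively that $\rho(F,R)\le\beta$ if some infinite $R'\subseteq R$ satisfies
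$$\rho\bigl(F\cup\{e\},\,R'\cap(e,\infty)\bigr)<\beta\qquad\text{for all }e\in R'.$$
The value of $\rho$ is the least such ordinal, or $\infty$ if there is none.

**Corollary 4.1 (Sieve rank).** *A compact upward-closed family is generatable if and only if $\rho(\varnothing,\mathbb N)<\omega_1$.*

*Proof.* By compactness, each branch of a sieve has a finite initial segment meeting every member of $\mathcal H$. The nodes avoided by some member therefore form a countable well-founded tree. Induction on this tree gives $\rho(\operatorname{ran}v,R)<\omega_1$ whenever $R\supseteq R_v$.

Conversely, build a sieve by choosing at each node a set $R'$ that witnesses the current rank. Along every branch the rank decreases until it reaches zero. After that, continue with tails of the current set. ∎

**Remark 4.2.** Part (1) of Theorem 2.3 fails for arbitrary families. Let $\mathcal H$ be a Bernstein set of infinite languages, so that $\mathcal H$ is nonmeager and contains no perfect set.

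Every generatable family is meager. Indeed, each member contains the infinite set obtained by repeatedly adding outputs of $g$ to its locking witness, and there are only countably many such sets. So $\mathcal H$ is not generatable.

The languages $L_b$ of a refutation tree form an analytic, nongeneratable subfamily. It is uncountable by the Kleinberg–Mullainathan theorem, so it contains a perfect set. Hence $\mathcal H$ has no refutation tree either.

## 5 The exact hierarchy

### 5.1 Upper bounds

We use a standard substitution fact: under a pointwise limit of continuous maps into $2^\omega$, preimages of $\Sigma^0_\xi$ sets are $\Sigma^0_{1+\xi}$, and likewise for $\Pi$. It follows by induction from the case of open sets.

In the generation game, $L$ is the pointwise limit of the samples $S_k$. The first alternative in (4.1) is therefore $\Sigma^0_{1+\alpha}$ for a $\Pi^0_\alpha$-system and $\Pi^0_{1+\alpha}$ for a $\Sigma^0_\alpha$-system. The second alternative is $\Sigma^0_3$. Taking their union gives the upper bounds in the four Borel rows.

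For the last row, Theorem 2.1 gives
$$z\in\operatorname{Gen}(\mathbf H)\iff\exists g\,\forall L\ \bigl[(z,L)\notin\mathbf H\text{ or }g\text{ locks on }L\bigr].$$
Locking is a Borel condition, so this is $\Sigma^1_{n+1}$ when $\mathbf H$ is $\Sigma^1_n$.

### 5.2 Encoding a game

**Lemma 5.1 (Strategic form).** *Let $\Lambda$ be $\Sigma^0_\beta$ or $\Pi^0_\beta$ with $\beta\ge3$, or $\Sigma^0_3\vee\Pi^0_3$. For $Q\in\Game\Lambda$ there is $W\subseteq(2^\omega)^3$, with complement in $\Lambda$, such that*
$$z\in Q\ \Rightarrow\ \exists y\,\forall x\ (z,x,y)\notin W,\qquad z\notin Q\ \Rightarrow\ \exists x\,\forall y\ (z,x,y)\in W .$$

*Proof.* Let $P$ define $Q$. Identify each player's strategy space homeomorphically with the $G_\delta$ set $\mathcal N\subseteq2^\omega$ of sequences with infinitely many ones. The play $x*y$ of a strategy $x$ for I against a strategy $y$ for II is continuous on $\mathcal N^2$. Put
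$$W=\{(z,x,y):x\in\mathcal N\text{ and }(y\notin\mathcal N\text{ or }x*y\notin P_z)\}.$$
The dual of $\Lambda$ is closed under union and intersection with $\Delta^0_3$ sets, so it contains $W$. A winning strategy for II gives the first implication. Borel determinacy gives the second. ∎

**Labels.** Give each $n\in\mathbb N$ a binary string $u_n$. The even numbers list all strings once each, and $u_n=0^n$ for odd $n$. Thus $|u_n|\to\infty$. For strings, $\subseteq$ means "is a prefix of". For $y\in2^\omega$ and infinite $R\subseteq\mathbb N$, put
$$I_y=\{n\text{ even}:u_n\subseteq y\},$$
$$K(R)=\{y:\text{every prefix of }y\text{ is a prefix of some }u_n,\ n\in R\}.$$
The set $I_y$ is infinite. The set $K(R)$ is compact, is nonempty by König's lemma, and shrinks when $R$ does.

**Counters.** Write $w=(z,x)$. Every $G_\delta$ set $Z\subseteq(2^\omega)^3$ has a *counter* $c(w,u)\in\mathbb N$ with three properties:

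- it is nondecreasing as $u$ is extended;
- it depends only on $u$ and the first $|u|$ bits of $z$ and $x$;
- it is unbounded along the prefixes of $y$ exactly when $(w,y)\in Z$.

To obtain one, write $Z=\bigcap_mO_m$ with $O_m$ open and decreasing, and with $O_0$ the whole space. Let $c(w,u)$ be the largest $m\le|u|$ such that $O_m$ contains the basic box determined by these three strings.

**Definition 5.2.** A system $\mathbf H$ *realizes* $W$ if the following hold for every $z$.

- **(C)** If $(z,x,y)\notin W$ for all $x$, then $I_y$ is an eventual core of $\mathcal H_z$.
- **(S)** If some $x$ satisfies $(z,x,y)\in W$ for all $y$, then $\mathcal H_z$ has a selector.

If $W$ comes from Lemma 5.1, Corollary 3.2 gives $\operatorname{Gen}(\mathbf H)=Q$, with width at most one on $Q$. It remains to build realizations that are simpler than $W$ itself.

### 5.3 Compact and $F_\sigma$ families

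**Proposition 5.3.** *Let $A\in\Sigma^0_3$ and $B\in\Pi^0_3$ be subsets of $(2^\omega)^3$. Then $A\cap B$ has a $\Sigma^0_2$ realization, and $B$ has a compact realization. Both have upward-closed sections.*

*Proof.* Write $A$ and the complement of $B$ as countable unions of $G_\delta$ sets, with counters $f_j$ and $h_i$ respectively. Then $(w,y)\in A$ if and only if some $f_j$ is unbounded along $y$. Likewise $(w,y)\in B$ if and only if every $h_i$ is bounded along $y$.

Call a finite or infinite set $E=\{e_0<e_1<\cdots\}$ *$(w,j)$-admissible* if:

- **(A1)** $e_{k+1}\ge e_k+2$;
- **(A2)** $f_j(w,u_{e_k})\ge k$;
- **(A3)** if $i\le k<l$ and $u_{e_k}\subseteq u_{e_l}$, then $h_i(w,u_{e_k})=h_i(w,u_{e_l})$.

For each $j$, these conditions are closed in $(w,E)$. They pass to subsets of $E$, since deleting points lowers the remaining indices. Define
$$\mathcal H_z=\{\mathbb N\setminus(F\cup E):F\text{ finite, }E\text{ is }((z,x),j)\text{-admissible for some }x,j\}.$$
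Its members are infinite by (A1), and it is upward closed. The system is a union, over $F$ and $j$, of continuous images of compact sets, so it is $\Sigma^0_2$.

*Property (C).* Suppose $E$ is $(w,j)$-admissible and $E\cap I_y$ is infinite. By (A2), $f_j$ is unbounded along $y$. Given $i$, fix $k\ge i$ with $e_k\in I_y$. The later elements of $E\cap I_y$ have arbitrarily long prefixes of $y$ as labels, so (A3) makes $h_i$ bounded along $y$. Hence $(w,y)\in A\cap B$. This proves (C) by contraposition.

*Property (S).* Fix $w=(z,x)$ with $(w,y)\in A\cap B$ for all $y$. Define
$$n'\lhd_k n\iff u_n\subseteq u_{n'}\text{ and }h_i(w,u_{n'})>h_i(w,u_n)\text{ for some }i\le k .$$
This relation is well-founded. The labels of an infinite descending sequence would have a union $y$ along which some $h_i$ is unbounded.

In round $k$, let $j_k$ be least such that $f_{j_k}(w,u_n)$ is unbounded for $n\in R_k$. It exists because $K(R_k)$ is nonempty and $(w,y)\in A$ for every $y$. Select a $\lhd_k$-minimal element $e_k$ of
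$$R_k'=\{n\in R_k:f_{j_k}(w,u_n)\ge k\}.$$

The sequence $j_k$ is nondecreasing. By compactness there is $y\in\bigcap_kK(R_k)$. Some $f_j$ is unbounded along this $y$, so $j_k\le j$ for all $k$. Thus $j_k$ is constant from some round $k_0$ on.

For $k_0\le k<l$ we have $e_l\in R'_k$, and minimality of $e_k$ gives (A3) for this pair. Conditions (A1) and (A2) hold by (3.1) and the choice of $R'_k$. Reindexing only weakens the conditions, so $\{e_k:k\ge k_0\}$ is admissible. The outcome therefore belongs to $\mathcal H_z$.

To realize $B$ alone, omit (A2), $j$ and $F$. The system is then a single continuous image of a compact set. The same proof applies with $R'_k=R_k$ and $k_0=0$. ∎

### 5.4 Every higher Borel level

Here the realization must lie one finite level below $W$. We first remove two levels by recording membership in countably many $G_\delta$ sets. The selector then approximates this record in the limit, which costs only one level.

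**Lemma 5.4.** *Let $\xi\ge1$ and let $W\subseteq(2^\omega)^3$ be $\Sigma^0_{2+\xi}$. There are $G_\delta$ sets $Z_0,Z_1,\dots$ and a $\Sigma^0_\xi$ set $\widetilde W\subseteq2^\omega$ such that $W=\tau^{-1}(\widetilde W)$, where $\tau=(\mathbf 1_{Z_i})_{i\ge0}$. The same holds for $\Pi$.*

*Proof.* The $\Pi$ case follows by complementation. For $\xi=1$, write $W=\bigcup_iZ_i$ and let $\widetilde W$ be the set of nonzero sequences. For $\xi>1$, write $W$ as a countable union of $\Pi^0_{2+\xi_n}$ sets with $1\le\xi_n<\xi$. Apply induction to each, merge the lists of $G_\delta$ sets, and take the union. ∎

**Proposition 5.5.** *Let $3\le\alpha<\omega_1$. Every $\Sigma^0_{1+\alpha}$ set has a $\Sigma^0_\alpha$ realization, and every $\Pi^0_{1+\alpha}$ set has a $\Pi^0_\alpha$ realization.*

*Proof.* Write $\alpha=1+\xi$, so that $1+\alpha=2+\xi$. Apply Lemma 5.4 to the given set $W$, and let $c_i$ be a counter for $Z_i$.

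*Claims.* A *claim* is a finite sequence $t$ over $\mathbb N\cup\{\infty\}$. An entry $t(i)=\infty$ asserts that $c_i$ is unbounded. A finite entry asserts a strict upper bound on $c_i$. A *revision* of $t$ either appends one entry, or has the form $(t|i)^\frown m$ with $t(i)=\infty$ and $m$ finite.

Every infinite sequence of revisions converges coordinatewise to an infinite sequence. Indeed, once the first $i$ entries are permanent, entry $i$ is present after at most one further revision. It then changes at most once.

*Transcripts.* Let each odd number encode a tuple consisting of a bit, a natural number, a claim and a binary string. Arrange that every tuple has infinitely many codes. A *transcript for $z$* is an infinite, coinfinite set
$$E=\{e_0<r_0<e_1<r_1<\cdots\}$$
in which each $r_k$ is odd and encodes $(x(k),d_k,t_k,p_k)$. We call $d_k$ the *phase* and $p_k$ the *offer*. With $w=(z,x)$, we require:

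- **(T1)** $d_0=0$ and $t_0$ is empty. At each step, either the phase and claim are unchanged, or the phase increases by one and the claim is revised.
- **(T2)** $|p_k|\ge k$ and $p_k\subseteq u_{e_k}$. Offers made at different steps of one phase are incomparable.
- **(T3)** For $i<|t_k|$, we have $c_i(w,p_k)\ge d_k$ if $t_k(i)=\infty$, and $c_i(w,p_k)<t_k(i)$ otherwise.

Define $s_E\in2^\omega$ by setting $s_E(i)=1$ exactly when $t_k(i)=\infty$ for all large $k$. Put
$$\mathcal H_z=\{\mathbb N\setminus E:E\text{ is a transcript for }z,\text{ and }(d_k)\text{ is bounded or }s_E\in\widetilde W\}.$$

The transcript conditions are closed relative to the $G_\delta$ set on which $E$ is infinite and coinfinite. On transcripts, boundedness of $(d_k)$ is $\Sigma^0_2$, and $s_E$ is a pointwise limit of continuous functions of $E$. By the substitution fact, the condition $s_E\in\widetilde W$ is relatively $\Sigma^0_\alpha$, respectively $\Pi^0_\alpha$. Since $\alpha\ge3$, the whole system lies in that class.

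*Property (C).* Suppose a transcript $E$ meets $I_y$ infinitely often. The $r_k$ are odd, so infinitely many offers are prefixes of $y$. By (T2) they belong to different phases. Hence $(d_k)$ is unbounded, and the claims converge to an infinite sequence $t^*$.

Apply (T3) to these offers, whose lengths tend to infinity. It shows that $c_i$ is unbounded along $y$ if $t^*(i)=\infty$, and bounded otherwise. Thus $s_E=\tau(w,y)$. If $\mathbb N\setminus E\in\mathcal H_z$, then $s_E\in\widetilde W$, so $(w,y)\in W$. This proves (C).

*The selector.* Fix $w=(z,x)$ with $(w,y)\in W$ for all $y$. Write $K_k=K(R_k)$, and define the open sets
$$U_i^d=\{y:c_i(w,p)\ge d\text{ for some }p\subseteq y\},\qquad O(t,d)=\bigcap_{i<|t|,\ t(i)=\infty}U_i^d .$$
An empty intersection is $2^\omega$. These sets decrease as $d$ grows.

The selector keeps a phase $d$ and a claim $t$, initially zero and empty. It maintains the invariant
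$$t(i)=m<\infty\quad\Longrightarrow\quad m\le d\ \text{ and }\ K_k\cap O(t|i,m)\cap U_i^m=\varnothing . \tag{5.1}$$
This survives the passage from $K_k$ to $K_{k+1}\subseteq K_k$. Let $V$ be the union of the cylinders of the offers made so far in the current phase. Round $k$ has two steps.

**Step 1: close the phase if possible.** If $K_k\cap O(t,d)\not\subseteq V$, go to Step 2. This is the case in round zero.

Otherwise put $t^+=t^\frown\infty$, and look for the least $i\le|t|$ with
$$K_k\cap O\bigl(t^+|(i+1),\,d+1\bigr)=\varnothing .$$
If there is none, the new claim is $t^+$. If there is one, minimality gives $K_k\cap O(t|i,d+1)\ne\varnothing$ and forces $t^+(i)=\infty$. The new claim is then $(t|i)^\frown(d+1)$.

In both cases the new claim is a revision of $t$. Increase $d$ by one and reset $V$ to the empty set. The invariant (5.1) holds for the new pair $(t,d)$, and $K_k\cap O(t,d)\neq\varnothing$.

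**Step 2: make an offer.** Choose $y_k\in(K_k\cap O(t,d))\setminus V$. If $t(i)=m$ is finite, then $y_k\in O(t|i,m)$, so (5.1) gives $y_k\notin U_i^m$. Every sufficiently long prefix of $y_k$ therefore satisfies (T3).

Take such a prefix $p_k$, of length at least $k$ and longer than all earlier offers. Since $y_k\notin V$, it is incomparable with the earlier offers of this phase. Choose $e_k\in R_k$ with $p_k\subseteq u_{e_k}$, and choose a code $r_k>e_k$ for $(x(k),d,t,p_k)$. Answer $F_k=\{e_k,r_k\}$.

*Property (S).* The deleted set $E$ is a transcript. If it has finitely many phases, the outcome is in $\mathcal H_z$. Otherwise let $t^*$ be the limit of the claims. We show that $s_E=\tau(w,y^*)$ for some $y^*$.

For $l\ge1$, let $d(l)$ be the first phase from which all claims extend $t^*|l$. Removing the last entry of a revision leaves a prefix of the previous claim. Hence the claim in phase $d(l)$ is exactly $t^*|l$, and $d(l)\ge l$.

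Let $V_l$ be the union of the cylinders offered in that phase. It is a finite union, hence closed. If the phase is closed in round $k(l)$, then Step 1 and (T3) give
$$K_{k(l)}\cap O(t^*|l,d(l))\ \subseteq\ V_l\ \subseteq\ O(t^*|l,d(l)). \tag{5.2}$$
Every $y_k$ with $k\ge k(l)$ belongs to the left-hand set. So any accumulation point $y^*$ of $(y_k)$ belongs to every $V_l$, and also to every $K_k$.

If $t^*(i)=\infty$, then (5.2) gives $y^*\in U_i^{d(l)}$ for all $l>i$. Thus $(w,y^*)\in Z_i$. If $t^*(i)=m$ is finite, the case just proved gives $y^*\in O(t^*|i,m)$. Applying (5.1) in a late round yields $y^*\notin U_i^m$, so $(w,y^*)\notin Z_i$.

Therefore $s_E=\tau(w,y^*)$. This belongs to $\widetilde W$ because $(w,y^*)\in W$, so the outcome is in $\mathcal H_z$. ∎

### 5.5 The projective levels and the full range

An infinite set $E=\{e_0<e_1<\cdots\}$ *converges to* $y$ if every prefix of $y$ is a prefix of $u_{e_k}$ for all large $k$. For $A\subseteq2^\omega$, put
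$$\mathcal C(A)=\{\mathbb N\setminus E:E\text{ is infinite, coinfinite, and converges to a point of }A\}.$$

**Proposition 5.6.** *If $A\ne2^\omega$, then $\mathcal C(A)$ has an eventual core. The family $\mathcal C(2^\omega)$ has a selector.*

*Proof.* A convergent set that meets $I_y$ infinitely often converges to $y$. So $I_y$ is an eventual core whenever $y\notin A$.

For the selector, let $y_k$ be the lexicographically least point of $K(R_k)$, and choose $e_k\in R_k$ with $y_k|k\subseteq u_{e_k}$. The points $y_k$ are lexicographically nondecreasing, so they converge in $2^\omega$. The selected set converges to the same limit. ∎

*Completion of Theorem 2.4.* Section 5.1 gives the upper bounds. For the Borel rows, combine Lemma 5.1 and Corollary 3.2 with Propositions 5.3 and 5.5.

For the last row, write a $\Sigma^1_{n+1}$ set as $Q=\{z:\exists y\ (z,y)\notin A\}$ with $A\in\Sigma^1_n$, and put $\mathcal H_z=\mathcal C(A_z)$. Convergence is a Borel condition on $E$, and the limit is a Borel function of $E$. So this is a $\Sigma^1_n$-system. By Proposition 5.6 and Corollary 3.2, its sections have width at most one for $z\in Q$ and are nongeneratable otherwise. ∎

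## 6 Why tree ranks cannot suffice

Give the compact subsets of $2^\omega$ their usual hyperspace Borel structure. Equivalently, present a compact family by the list of its finite traces.

**Theorem 6.1 (Tree-rank obstruction).** *There is no Borel map assigning to each compact upward-closed family $\mathcal H$ a tree on $\mathbb N$ that is well-founded exactly when $\mathcal H$ is generatable. The same holds with "ill-founded". Both statements remain true if the map need only distinguish width at most one from width $\omega+1$.*

*Proof.* For a compact system, the map $z\mapsto\mathcal H_z$ is Borel. Well-foundedness is coanalytic and ill-foundedness is analytic. By Theorem 2.4, such a map would make every $\Game\Sigma^0_3$ set coanalytic, or every such set analytic.

However, $\Game\Sigma^0_3$ contains every analytic set, by letting II play a branch of a tree. It contains every coanalytic set, by letting I play the branch. Neither of these two classes contains the other. ∎

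Thus the infinite sets in Corollary 4.1 cannot be replaced by finite configurations that are recognized in a Borel way. The winning condition (4.1) cannot be simplified either. Each class $\Game\Lambda$ in Theorem 2.4 has a universal set, inherited from $\Lambda$, so it is not closed under complements. By determinacy, its complements form the game class of the dual of $\Lambda$. Hence games with payoffs in the dual class, or in any lower Borel class, cannot define all the sets $\operatorname{Gen}(\mathbf H)$ of that row.

The constructions also sharpen the countable-support obstruction of LHJG (Theorem 8.1).

**Proposition 6.2 (Continuum support).** *There is a nongeneratable Borel family all of whose subfamilies of size less than $2^{\aleph_0}$ have width at most one.*

*Proof.* Take $\mathcal C(2^\omega)$. A subfamily of that size uses fewer than $2^{\aleph_0}$ limit points, so it lies in some $\mathcal C(A)$ with $A\ne2^\omega$. Apply Proposition 5.6. ∎

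Finally, a simple presentation and small witnesses together do not give a simple generator.

**Proposition 6.3.** *There is an effectively closed, upward-closed family of width at most one with no hyperarithmetic generator.*

*Proof.* Harrison (1968) gives a computable linear order $\prec$ that is not a well-order but has no hyperarithmetic descending sequence. By Example 3.3, the effectively closed family $\mathcal H_\prec$ has width at most one.

Given a generator $G$, apply Lemma 3.1 to its normalization, and select $\prec$-least elements for as long as they exist. An infinite run would have an outcome in $\mathcal H_\prec$, which is impossible. So some $R_k$ has no $\prec$-least element. This set is computably enumerable in $G$, and searching through it computes a descending sequence from $G$. ∎

## 7 Scope and remaining questions

For Borel families, the generation game is an exact criterion, and its winning condition has the least possible complexity at every level. For $\Sigma^1_n$ families, the existential real quantifier implicit in the finite-witness theorem is unavoidable. Theorem 6.1 concerns countable trees obtained by Borel maps. It does not exclude ranks that quantify over infinite objects, and Corollary 4.1 is such a rank.

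Two questions are not settled here. The refutation-tree criterion extends to analytic families if analytic games are determined, but we do not know whether that hypothesis is necessary. We have also not determined the complexity of generatability for coanalytic families in ZFC.
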